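\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\mX}{\mathcal X}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Smaller Maximal Partial Ovoids \\ in \\ Generalized Quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em partial ovoid} of a generalized quadrangle is a set of pairwise non-collinear points.
Schillewaert and Verstra\"ete showed that the elliptic quadric $Q^-(5,q)$ has a maximal partial ovoid of size
$q\cdot\mathrm{polylog}(q)$, and recently lowered this to $(3+o(1))q\log q$. We obtain $(2+o(1))q\log q$ for all $q$, both in $Q^-(5,q)$
and in every Tits quadrangle $T_3(O)$, and we obtain $1.004\,q\log q$ in $Q^-(5,q)$ for large even $q$. The second construction also replaces
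the bound $(5+o(1))q^2\log q$ for the Hermitian quadrangle $H(4,q^2)$ by $1.004\,q^2\log q$ for large even $q$. It gives the same constant for
the elliptic, hyperbolic and Hermitian polar spaces of all higher ranks in characteristic two, where the previous constant grew linearly with the rank.
\end{abstract}

\section{Introduction}

Generalized quadrangles belong to the family of generalized polygons defined by Tits~\cite{Tits}. The classical examples are formed by the
points and lines on quadrics and Hermitian varieties, and by the totally isotropic points and lines of a symplectic polarity.
We refer to Payne and Thas~\cite{PT} for the general theory.

\bigskip

A {\em partial ovoid} of a quadrangle or polar space $Q$ is a set of pairwise non-collinear points, and it is {\em maximal} if no point can
be added to it. Write $\gamma(Q)$ for the least size of a maximal partial ovoid of $Q$. De Beule, Klein, Metsch and Storme~\cite{deBKMS} survey
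the geometric results on this parameter. A central case is the elliptic quadric $Q^-(5,q)$, a quadrangle of order $(q,q^2)$.
Here Ebert and Hirschfeld~\cite{EH} proved $\gamma \geq 2q+1$, while the geometric constructions, such as that of Metsch and
Storme~\cite{MS}, have size quadratic in $q$.

\bigskip

Schillewaert and Verstra\"ete~\cite{SV1} came within a polylogarithmic factor of the lower bound. They proved
$\gamma(Q) \leq s(\log s)^{\alpha}$ for any $\alpha>4$ and large $s$, provided that $Q$ has order $(s,t)$ with $t \geq s(\log s)^{2\alpha}$ and no three points
have more than $s+1$ common neighbours. They have since proved a general theorem on maximal independent sets in sparse set systems~\cite{SV2}.
It gives $\gamma(Q) \leq (3+o(1))s\log s$ for every thick quadrangle of order $(s,t)$, and corresponding bounds for polar
spaces~\cite[Theorem 1.11]{SV2}. For $Q^-(5,q)$ their bound $(3+o(1))q\log q$ is the best we know of.
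They also show that their general theorem is asymptotically tight for random regular graphs, so an improvement must use more than the sparseness of the collinearity graph.

\subsection{Main Theorems}

Our first theorem concerns quadrangles of order $(s,s^2)$ with a $3$-regular point (the definition is recalled in Section~\ref{quad}).
These are exactly the quadrangles $T_3(O)$ of Tits, where $O$ is any ovoid of $\PG(3,s)$, and they include
$Q^-(5,s)$; see~\cite[Chapters 3 and 5]{PT}.

\begin{theorem}\label{main1}
If $Q$ is a generalized quadrangle of order $(s,s^2)$ with a $3$-regular point, then
\[ \gamma(Q) \leq 2s\log s + O(s\log\log s).\]
In particular, $\gamma(Q^-(5,q)) \leq (2+o(1))q\log q$ as $q \to \infty$ through all prime powers.
\end{theorem}

In characteristic two we can go considerably further. Throughout the paper,
\[ \kappa = \frac{1}{\log(512/189)} = 1.0034\ldots \]

\begin{theorem}\label{main2}
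Let $q$ be a power of two. Then, with absolute implied constants,
\[
\begin{array}{rcll}
\gamma(Q^{\pm}(2k+1,q)) &\leq& \kappa\, q\log q + O(q\sqrt{\log q}) & \mbox{ for all } k \geq 2,\\[3pt]
\gamma(H(k,q^2)) &\leq& \kappa\, q^2\log q + O(q^2\sqrt{\log q}) & \mbox{ for all } k \geq 4.
\end{array}
\]
In particular, these bounds hold for the quadrangles $Q^-(5,q)$ and $H(4,q^2)$.
\end{theorem}

The table compares the leading terms with those in~\cite{SV2}.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|c|c}
Geometry & $q$ & Bound in \cite{SV2} & New bound \\ \hline
$Q^-(5,q)$, $T_3(O)$ & any & $3q\log q$ & $2q\log q$ \\
$Q^-(5,q)$ & even & $3q\log q$ & $\kappa q\log q$ \\
$H(4,q^2)$ & even & $5q^2\log q$ & $\kappa q^2\log q$ \\
$Q^{\pm}(2k+1,q)$, $k \geq 2$ & even & $(2k-1)q\log q$ & $\kappa q\log q$ \\
$H(k,q^2)$, $k \geq 4$ & even & $(2k-3)q^2\log q$ & $\kappa q^2\log q$
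\end{tabular}
\end{center}
The gain is in the leading constant, and only for the geometries listed. We do not improve the bound of~\cite{SV2} for an arbitrary quadrangle, and we do not
decide whether $\gamma(Q^-(5,q))/q$ tends to infinity, as conjectured in~\cite[Conjecture 1.12]{SV2}.

By duality, the bounds for $Q^-(5,q)$ hold for maximal partial spreads of $H(3,q^2)$. By the Klein correspondence, the case $Q^+(5,q)$ of
Theorem~\ref{main2} gives a maximal partial line spread of $\PG(3,q)$ with at most $(\kappa+o(1))q\log q$ lines for even $q$.

\medskip

A maximal partial ovoid of $Q^-(5,q)$ has to cover about $q^4$ points. Both proofs arrange that these requirements collapse to far fewer.
In Theorem~\ref{main1}, almost all of the partial ovoid lies in an inversive plane, where it has to meet about $q^3$ circles.
Beke~\cite{Beke} showed that inversive planes of order $q$ have blocking sets of size at most $2q(1+\log(q+1))$. An arbitrary blocking set does not serve our purpose,
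and the point of the proof is that a blocking set of product form can be completed with only $O(q)$ further points.
In the completion we use the device, also used in~\cite{SV1}, of taking points on different lines through one point.
In Theorem~\ref{main2}, the partial ovoid is a union of pieces of conics through a common point. The closest earlier idea is that of
G\'acs and Sz\H{o}nyi~\cite{GS}, who built maximal partial spreads of $\PG(3,q)$ of size $O(q\log q)$ from reguli through a common line.
We use a quarter of each conic and index the conics by sumsets. In characteristic two this leaves only $q^{1+o(1)}$ requirements.

Section~\ref{prelim} contains the preliminaries, and Theorems~\ref{main1} and~\ref{main2} are proved in Sections~\ref{proof1} and~\ref{proof2}.

\subsection{Notation}

For a point $x$, the set $x^{\perp}$ consists of $x$ and the points collinear with $x$, and $R^{\perp} = \bigcap_{x \in R}x^{\perp}$.
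A set $S$ {\em covers} the points of $\bigcup_{x \in S}x^{\perp}$, so a partial ovoid is maximal exactly when it covers every point.
Logarithms are natural. Asymptotic notation refers to $s \to \infty$ or $q \to \infty$, and we assume these parameters are large.
For elements of a field of characteristic two, the words {\em subspace}, {\em dimension} and {\em independent}, and the span $\langle\,\cdot\,\rangle$, are meant over $\F_2$.

\section{Preliminaries}\label{prelim}

\subsection{Generalized quadrangles}\label{quad}

In a generalized quadrangle of order $(s,t)$, lines have $s+1$ points, points are on $t+1$ lines, two points are on at most one line, and a point off a line is
collinear with exactly one point of that line. Hence there are no triangles, and if $x$ and $y$ are not collinear then $\{x,y\}^{\perp}$ consists of $t+1$ pairwise
non-collinear points. A {\em triad} is a set $R$ of three pairwise non-collinear points. By a theorem of Bose and Shrikhande~\cite{BS} (see also~\cite[1.2.4]{PT}),
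\begin{equation}\label{triad}
\mbox{if $t = s^2 > 1$, then $|R^{\perp}| = s+1$ for every triad $R$.}
\end{equation}
In such a quadrangle, a point $x$ is {\em $3$-regular} if $|R^{\perp\perp}| = s+1$ for every triad $R$ containing $x$.
In $Q^-(5,s)$ every point is $3$-regular, since $R^{\perp\perp}$ is the conic in the plane spanned by $R$.

Let $x$ be $3$-regular, let $y \notin x^{\perp}$, and put $\mathcal O = \{x,y\}^{\perp}$, so that $|\mathcal O| = s^2+1$. For $w \notin x^{\perp} \cup y^{\perp}$ we call
$C(w) = w^{\perp} \cap \mathcal O$ a {\em circle}. For a circle $C$, let $C^*$ be the set of $w \notin x^{\perp} \cup y^{\perp}$ with $C(w) = C$.
The following facts are standard (compare~\cite[Sections 1.3 and 1.4]{PT}), and we prove them in the form we need.

\begin{lemma}\label{circles}
{\rm (a)} Each circle $C$ has $s+1$ points, and $C^*$ consists of $s-1$ pairwise non-collinear points. Any three points of $\mathcal O$ lie on exactly one circle.

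{\rm (b)} If $z \in \mathcal O \setminus C$, then $C^*$ covers all points of the lines $xz$ and $yz$ other than $x,y,z$.

{\rm (c)} For $u \in \mathcal O$, the circles through $u$ induce an affine plane of order $s$ on $\mathcal O \setminus \{u\}$. For each parallel class $\Pi$ of this plane,
$\{u\} \cup \bigcup_{C \in \Pi}C^*$ is the union of $s-1$ lines of $Q$ through $u$, each of which meets every $C^*$ with $C \in \Pi$ exactly once.
\end{lemma}

\begin{proof}
(a) Let $C = C(w) = \{x,y,w\}^{\perp}$. Then $|C| = s+1$ by (\ref{triad}), and $|C^{\perp}| = s+1$ by $3$-regularity. The points of $C^{\perp}$ are pairwise non-collinear and include $x$ and $y$,
so $C^* = C^{\perp} \setminus \{x,y\}$. Three points of $\mathcal O$ form a triad $R$. A circle $C$ contains $R$ if and only if $C^* \subseteq R^{\perp} \setminus \{x,y\}$, and the latter set consists
of $s-1$ points outside $x^{\perp} \cup y^{\perp}$. So there is exactly one such circle.

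(b) Each of the $s-1$ points of $C^*$ is collinear with one of the $s-1$ points of $xz$ other than $x$ and $z$. Distinct $w,w' \in C^*$ give distinct points,
because $\{x,w,w'\}^{\perp} = C$ by (\ref{triad}) and $C$ misses the line $xz$. The same argument applies to $yz$.

(c) By (a), the circles through $u$ induce a $2$-$(s^2,s,1)$ design, that is, an affine plane. Let $C \in \Pi$ and $w \in C^*$. The $s$ points of the line $uw$ other than $u$ lie outside
$x^{\perp} \cup y^{\perp}$, and each point of $\mathcal O \setminus \{u\}$ is collinear with exactly one of them. Their circles therefore form a parallel class, which is $\Pi$.
The $s-1$ choices of $w$ give $s-1$ different lines, and so these lines contain all $s-1$ points of $(C')^*$ for each $C' \in \Pi$.
\end{proof}

By (a), two circles share at most two points, and there are $s(s^2+1) \leq 2s^3$ circles.

\subsection{Elementary facts on binary fields}

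Let $q = 2^h$ and let $\Tr : \F_q \to \F_2$ be the trace, so $\Tr(a^2) = \Tr(a)$. For a subspace $U \subseteq \F_q$, let $U^{\circ}$ be the set of $\mu$ with
$\Tr(\mu a) = 0$ for all $a \in U$. Then $\dim U^{\circ} = h - \dim U$ and $U^{\circ\circ} = U$. If $\rho_1,\dots,\rho_m \in \F_q$ and $u \in \F_q$ is uniformly random, then
$(\Tr(\rho_iu))_{i \leq m}$ is uniform on a subspace of $\F_2^m$ of dimension $\dim\langle\rho_1,\dots,\rho_m\rangle$.

A quadratic form over $\F_q$ is {\em non-degenerate} if its polar bilinear form is. A non-degenerate quadratic space of dimension at least four over $\F_q$ has a non-degenerate
four-dimensional $\F_q$-subspace, on which the form can be written as
\begin{equation}\label{form}
\phi(\lambda,c,u,v) = \lambda^2 + \lambda c + \delta c^2 + uv
\end{equation}
for some $\delta \in \F_q$. The form (\ref{form}) is hyperbolic if $\Tr(\delta) = 0$ and elliptic if $\Tr(\delta) = 1$.

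\subsection{A concentration inequality}

We need only the bounded differences inequality of McDiarmid~\cite{McD}.

\begin{proposition}\label{mcd}
Let $X$ be a function of $M$ independent random variables which changes by at most $c$ when one variable is changed. Then for $\lambda > 0$,
\[ \mathbb P(X \leq \mathbb E(X) - \lambda) \leq e^{-2\lambda^2/(c^2M)}.\]
\end{proposition}

\section{Proof of Theorem \ref{main1}}\label{proof1}

\subsection{A blocking set of product form}

Keep the notation of Lemma~\ref{circles} and fix $u \in \mathcal O$. In the affine plane on $\mathcal O \setminus \{u\}$, choose two parallel classes, whose members we call
{\em rows} and {\em columns}, and a member $D$ of a third class. We regard all of these as circles through $u$. Let $I = D \setminus \{u\}$.
For $a,b \in I$, let $(a,b)$ be the affine point on the column through $a$ and the row through $b$. This identifies $\mathcal O \setminus \{u\}$ with $I \times I$, and $D \setminus \{u\}$ with the diagonal.
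A circle is {\em ordinary} if it is not a row, a column or $D$.

\begin{lemma}\label{block}
There are disjoint non-empty sets $A,B \subset I$ such that $A \times B$ meets every ordinary circle and $|A||B| \leq 2s\log s + O(s\log\log s)$.
\end{lemma}

\subsection{Proof of Theorem \ref{main1} from Lemma \ref{block}}

Let $S = A \times B$. As a subset of $\mathcal O$, this is a partial ovoid. At most $s-1$ columns miss $S$. By Lemma~\ref{circles}(c), we can choose a point of $C^*$ for each such column $C$, with all
the chosen points on different lines of $Q$ through $u$. Do the same for the rows that miss $S$. Let $T$ consist of all the chosen points together with the whole of $D^*$.

Different parallel classes use different lines through $u$. So the points of $T$ lie on different lines through $u$, and are pairwise non-collinear.
The circle of each point of $T$ misses $S$; for $D$ this is because $A \cap B = \emptyset$. Hence $S \cup T$ is a partial ovoid.

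Let $\mathcal L$ consist of the $2(s-1)$ lines given by Lemma~\ref{circles}(c) for the rows and the columns, and the $2(s+1)$ lines $xz$ and $yz$ with $z \in D$.
We claim that every point $w$ not covered by $S \cup T$ is on a line of $\mathcal L$.

The points $x$ and $y$ are covered by $S$. Every point of $\mathcal O \setminus S$ is on a row or column that misses $S$, and so is covered by $T$.
If $w$ is any other point of $x^{\perp} \cup y^{\perp}$, then it lies on $xz$ or $yz$ for some $z \in \mathcal O$, and Lemma~\ref{circles}(b) applied to $D$ shows that $z \in D$.
Finally let $w \notin x^{\perp} \cup y^{\perp}$. Then $C(w)$ is not ordinary, since it misses $S$, and it is not $D$, since $D^* \subseteq T$. So $C(w)$ is a row or a column, and the claim follows.

Extend $S \cup T$ to a maximal partial ovoid in any way. All of its points outside $S \cup D^*$ lie on the $4s$ lines of $\mathcal L$, with at most one on each line. Therefore
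\[ \gamma(Q) \leq |A||B| + 5s - 1, \]
and Theorem~\ref{main1} follows from Lemma~\ref{block}. \qed

\subsection{Proof of Lemma \ref{block}}

{\bf First Round.} Let $M = \lceil(\log s)^4\rceil$. Choose $b_1,\dots,b_M \in I$ independently and uniformly, and let $B = \{b_1,\dots,b_M\}$. For an ordinary circle $C$, put
\[ A_C = \{a \in I \setminus B : (a,b) \in C \mbox{ for some } b \in B\}.\]
Let $N_a$ be the set of $b \neq a$ with $(a,b) \in C$. The circle $C$ has at least $s$ affine points, and meets each row, each column and $D$ at most twice. So $|N_a| \leq 2$ and $\sum_a|N_a| \geq s-2$.
We have $a \in A_C$ whenever exactly one $b_i$ lies in $N_a$ and none equals $a$. Thus
\[ \mathbb E(|A_C|) \geq \sum_{a \in I} \frac{M|N_a|}{s}\Bigl(1 - \frac3s\Bigr)^{M-1} \geq M\Bigl(1 - \frac2s\Bigr)\Bigl(1 - \frac{3M}{s}\Bigr) \geq M-1.\]
Changing one $b_i$ removes at most three elements from $A_C$ and adds at most three. Let $m = M - 1 - M/\log s$. Proposition~\ref{mcd} gives
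\[ \mathbb P(|A_C| \leq m) \leq e^{-2(\log s)^2/9} = o(s^{-3}).\]
We may therefore fix $B$ so that $|A_C| \geq m$ for every ordinary circle $C$.

\medskip

{\bf Second Round.} We use the method of alterations~\cite{AS}. Select each element of $I \setminus B$ independently with probability $p = \log(s^2m)/m < 1$. Then add one element from each set $A_C$ that has been missed,
and call the result $A$. The set $A \times B$ meets every ordinary circle, and
\[ \mathbb E(|A|) \leq ps + 2s^3e^{-pm} = \frac{s}{m}(2\log s + \log m + 2).\]
Since $|B|/m \leq 1 + O(1/\log s)$ and $\log m = O(\log\log s)$, some choice of $A$ satisfies the lemma. \qed

\section{Proof of Theorem \ref{main2}}\label{proof2}

\subsection{Reduction to four dimensions}

Throughout this section $q = 2^h$. We shall prove the following statement.

\begin{proposition}\label{spheres}
Let $\phi$ be the form {\rm (\ref{form})}. There is a set $Z \subset \F_q^4$ of size at most $\kappa q\log q + O(q\sqrt{\log q})$ such that

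{\rm (i)} $\phi(z+z') \neq 0$ for all distinct $z,z' \in Z$, and

{\rm (ii)} for every $\F_q$-linear map $\ell : \F_q^4 \to \F_q$ and every $d \in \F_q$, some $z \in Z$ has $\phi(z) + \ell(z) = d$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main2} from Proposition \ref{spheres}]
Let $(V,\phi)$ be a non-degenerate quadratic space of dimension at least four over $\F_q$, and take $Z$ in a non-degenerate four-dimensional $\F_q$-subspace.
For $v \in V$ we have $\phi(v+z) = \phi(z) + \ell(z) + \phi(v)$ with $\ell$ linear. So by (ii),
\begin{equation}\label{dom}
\mbox{for every $v \in V$ there is $z \in Z$ with $\phi(v+z) = 0$.}
\end{equation}

Write $Q^{\pm}(2k+1,q)$ as $x_0x_1 = \phi(v)$ in coordinates $(x_0,v,x_1)$, where $v \in V = \F_q^{2k}$. The points not covered by $\infty = (0,0,1)$ are the points $(1,v,\phi(v))$.
Those belonging to $v$ and $v'$ are equal or collinear if and only if $\phi(v+v') = 0$. By (i) and (\ref{dom}), the points belonging to $Z$ together with $\infty$ form a maximal partial ovoid of size $|Z|+1$.

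For $H(k,q^2)$, use the form $x_0\bar y_1 + x_1\bar y_0 + \eta(v,v')$, where $\eta$ is a non-degenerate Hermitian form on $V = \F_{q^2}^{k-1}$. Then $\phi(v) = \eta(v,v)$ is a non-degenerate quadratic form
of dimension $2k-2$ over $\F_q$. The points not covered by $\infty = (0,0,1)$ are the points $(1,v,a)$ with $a + \bar a = \phi(v)$, and there are $q$ of them above each $v$.
Such a point is orthogonal to the vector $(1,z,a')$ if and only if $\bar a' = a + \eta(v,z)$, and this value of $a'$ satisfies $a' + \bar a' = \phi(z) + \phi(v+z)$.
So a point above $v$ is orthogonal to exactly one point above $z$ if $\phi(v+z) = 0$, and to none otherwise. When $v = z$, that one point is the point itself.
By (i) and (\ref{dom}), the points above $Z$ together with $\infty$ form a maximal partial ovoid of size $q|Z|+1$.
\end{proof}

\subsection{A subgroup of index four}

Fix $\omega$ with $\F_q = \F_2(\omega)$. For independent elements $g_1,g_2 \in \F_q$ to be chosen below, define the subspaces
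\[ K = \{0,1,\omega,\omega+1\}, \qquad \Sigma = \Bigl\langle 1,\frac1\omega,\frac1{\omega+1}\Bigr\rangle, \qquad G = \langle g_1,g_2\rangle,\]
\[ \Lambda = G^{\circ}, \qquad \Theta = \{\nu^2 : \nu \in G + \Sigma\}.\]
For $b \in \F_q$, let
\[ \Lambda_b = \{\lambda^2 + b\lambda : \lambda \in \Lambda\} \qquad \mbox{and} \qquad \Omega_b = \Lambda_b^{\circ}.\]
The map $\lambda \mapsto \lambda^2 + b\lambda$ is additive with kernel $\{0,b\}$. So $\Lambda_b$ is a subspace, and
\begin{equation}\label{dim}
\dim\Omega_b = 3 \ \mbox{ if } b \in \Lambda \setminus \{0\}, \qquad \dim\Omega_b = 2 \ \mbox{ otherwise.}
\end{equation}
Since $\Tr(\nu^2(\lambda^2 + b\lambda)) = \Tr((\nu + b\nu^2)\lambda)$, we also have
\begin{equation}\label{omega}
\nu^2 \in \Omega_b \quad \Longleftrightarrow \quad \nu + b\nu^2 \in G.
\end{equation}
In particular $\Omega_0 = \langle g_1^2,g_2^2\rangle$. Call $b$ {\em exceptional} if $\Omega_b \cap \Theta \neq \{0\}$. By (\ref{omega}), an exceptional $b$ equals $(\nu+g)/\nu^2$ for some
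non-zero $\nu \in G + \Sigma$ and some $g \in G$. Hence at most $31 \cdot 4 = 124$ elements are exceptional.

\begin{lemma}\label{choice}
The elements $g_1,g_2$ can be chosen so that

{\rm (a)} $g_1,\ g_2,\ 1,\ 1/\omega,\ 1/(\omega+1)$ are independent, and hence their squares form a basis of $\Theta$;

{\rm (b)} $K$ contains exactly one element of each coset of $\Lambda$;

{\rm (c)} for every $b \notin K$ there is $c \in K$ such that $b + c$ is not exceptional.
\end{lemma}

\begin{proof}
Choose $g_1,g_2$ independently and uniformly. Then (a) fails with probability $O(1/q)$. Statement (b) holds when the $2 \times 2$ matrix with rows $(\Tr(g_j),\Tr(g_j\omega))$ is invertible, which has probability $3/8$.

For (c), let $X_1,X_2$ be indeterminates and consider all polynomials
\[ P = (c+c')\nu^2\nu'^2 + (\nu+g)\nu'^2 + (\nu'+g')\nu^2 \in \F_q[X_1,X_2], \]
where $c,c' \in K$ are distinct, $g,g' \in \langle X_1,X_2\rangle$, and $\nu,\nu' \in \Sigma + \langle X_1,X_2\rangle$ satisfy $\nu \notin \{0,g\}$ and $\nu' \notin \{0,g'\}$.
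We claim that $P \neq 0$ unless $\nu,\nu' \in \Sigma$ and $g = g' = 0$.
If $\nu$ and $\nu'$ are both non-constant, then $P$ has degree four. If just one of them is non-constant, say $\nu$, then $P$ is a multiple of $\nu^2$ plus the non-zero polynomial $(\nu+g)\nu'^2$ of degree at most one, so $P \neq 0$.
If both are constant, then the linear part of $P$ is $g\nu'^2 + g'\nu^2$. For $(g,g') \neq (0,0)$ this vanishes only if $g = g'$ and $\nu = \nu'$, and then $P = (c+c')\nu^4 \neq 0$. This proves the claim.

There are $O(1)$ polynomials $P$, and each non-zero one vanishes at $(g_1,g_2)$ with probability at most $4/q$. So we can fix $g_1,g_2$ such that (a) and (b) hold and no non-zero $P$ vanishes at $(g_1,g_2)$.

Suppose that $b \notin K$ and that $b+c$ is exceptional for all $c \in K$. For each $c$ we have $(b+c)\nu_c^2 = \nu_c + g^{(c)}$ with $\nu_c \in G + \Sigma$ and $g^{(c)} \in G$, where $\nu_c \neq 0$, and $\nu_c \neq g^{(c)}$ because $b \neq c$.
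Eliminating $b$ from two of these equations gives an equation $P(g_1,g_2) = 0$. By the claim, $\nu_c \in \Sigma$ and $g^{(c)} = 0$ for all $c$, so $b + c = 1/\nu_c$.
The space $\Sigma$ has seven non-zero elements, and three of their reciprocals lie in $K$. The coset $b+K$ must therefore consist of the other four reciprocals.
These include $\omega/(\omega+1)$ and $(\omega+1)/\omega$. But their sum $1/(\omega^2+\omega)$ is not in $K$ when $h \geq 4$, a contradiction.
\end{proof}

Fix $g_1,g_2$ as in Lemma~\ref{choice} from now on.

\subsection{A randomized construction}

Let $N$ be the least integer with $N \equiv 2 \pmod 4$ and $N \geq \sqrt{\kappa\log q} + 62$. Take a linearly ordered index set $J$ of size $n = 4(2N+1)$. It consists, for each $c \in K$,
of one element $\alpha_c$ and two {\em blocks} $J_{c,1}$ and $J_{c,2}$ of size $N$. We choose a pair $(u_{\alpha},v_{\alpha}) \in \F_q^2$ for each $\alpha \in J$ in two rounds.

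\medskip

{\bf First Round.} For a subspace $R \subseteq \F_q$, define the $\F_2$-linear map
\[ L_R : R^J \to \F_q, \qquad L_R((\rho_{\beta})_{\beta \in J}) = \sum_{\beta \in J}\rho_{\beta}v_{\beta}.\]
Choose the $v_{\beta}$ independently and uniformly. We show in Section~\ref{prop12} that the following hold with probability $1 - o(1)$, and we fix an outcome for which they do.
\begin{center}
\begin{tabular}{ll}
{\sc Property I}. & {\em The map $L_{\Theta}$ is injective.}\\
{\sc Property II}. & {\em For every $b \in \F_q$, the kernel of $L_{\Theta + \Omega_b}$ has dimension at most $8$.}
\end{tabular}
\end{center}

{\bf Second Round.} Choose the $u_{\alpha}$ independently, each uniformly among the elements of $\F_q$ that satisfy the following $5n$ conditions. Here $\beta \in J$, $j \in \{1,2\}$ and $\sigma \in \{1,1/\omega,1/(\omega+1)\}$.
\begin{align}
\Tr(g_j^2u_{\alpha}v_{\beta}) &= \begin{cases} 1 & \mbox{if $\alpha \leq \beta$ and $\alpha,\beta \in J_{c,j}$ for some $c$,}\\ 0 & \mbox{otherwise;}\end{cases}\label{tr1}\\
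\Tr(\sigma^2u_{\alpha}v_{\beta}) &= \begin{cases} 1 + \Tr(\delta) & \mbox{if $\alpha < \beta$ and $\alpha,\beta \in \{\alpha_c : c \in K\}$,}\\ 0 & \mbox{otherwise.}\end{cases}\label{tr2}
\end{align}
By Property I, a uniform element of $\F_q$ satisfies the conditions on $u_{\alpha}$ with probability exactly $2^{-5n}$, so the choice is possible.
Say that $c \in K$ {\em serves} $b \in \F_q$ if, for all functions $f_1 : J_{c,1} \to \F_q$ and $f_2 : J_{c,2} \to \F_q$, there are $\alpha \in J_{c,1}$ and $\beta \in J_{c,2}$ with
\[ u_{\alpha}v_{\beta} + u_{\beta}v_{\alpha} + f_1(\alpha) + f_2(\beta) \in \Lambda_{b+c}.\]
We show in Section~\ref{prop3} that the following holds with positive probability.
\begin{center}
\begin{tabular}{ll}
{\sc Property III}. & {\em Every $b \in \F_q \setminus K$ is served by some $c \in K$.}
\end{tabular}
\end{center}

{\bf The set $Z$.} For $X \subseteq J$ let $w_X = \sum_{\alpha \in X}(u_{\alpha},v_{\alpha})$, so that $w_X + w_Y = w_{X \triangle Y}$. Write $\psi(u,v) = uv$, so that
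$\psi(w_X) = \sum_{\alpha,\beta \in X}u_{\alpha}v_{\beta}$. Let $\mX_{c,j}$ be the family consisting of the empty set, the $N$ singletons of $J_{c,j}$, and $J_{c,j}$ itself. Define
\[ Z = \bigl\{(\lambda,c,w_X) : \lambda \in \Lambda,\ c \in K,\ X = \{\alpha_c\} \cup X_1 \cup X_2,\ X_1 \in \mX_{c,1},\ X_2 \in \mX_{c,2}\bigr\}.\]

\subsection{Proof of Proposition \ref{spheres} from Properties I -- III}

Since $|\Lambda| = q/4$ and $|K| = 4$, we have $|Z| \leq q(N+2)^2 = \kappa q\log q + O(q\sqrt{\log q})$. By (\ref{tr1}), for every $Y \subseteq J$,
\begin{equation}\label{binom}
\Tr(g_j^2\psi(w_Y)) \equiv \sum_{c \in K}\binom{|Y \cap J_{c,j}|+1}{2} \pmod 2.
\end{equation}

{\bf Proof of (i).} Let $z = (\lambda,c,w_X)$ and $z' = (\lambda',c',w_{X'})$ be distinct elements of $Z$. Put $\lambda'' = \lambda + \lambda' \in \Lambda$ and $Y = X \triangle X'$.

Suppose $c \neq c'$, and let $\sigma = 1/(c+c')$. Then $Y$ contains $\alpha_c$ and $\alpha_{c'}$ and no other index of this kind, so $\Tr(\sigma^2\psi(w_Y)) = 1 + \Tr(\delta)$ by (\ref{tr2}). Hence
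\[ \Tr(\sigma^2\phi(z+z')) = \Tr\bigl((\sigma\lambda'')^2 + \sigma\lambda''\bigr) + \Tr(\delta) + \Tr(\sigma^2\psi(w_Y)) = 1.\]

Suppose $c = c'$, so that $\phi(z+z') = \lambda''^2 + \psi(w_Y)$. If $Y = \emptyset$, this equals $\lambda''^2 \neq 0$. Otherwise $i = |Y \cap J_{c,j}|$ lies in $\{1,2,N-1,N\}$ for some $j$.
As $N \equiv 2 \pmod 4$, the number $\binom{i+1}{2}$ is odd in all four cases. Also $\Tr(g_j^2\lambda''^2) = \Tr(g_j\lambda'') = 0$. So $\Tr(g_j^2\phi(z+z')) = 1$ by (\ref{binom}).
In every case $\phi(z+z') \neq 0$.

\medskip

{\bf Proof of (ii).} Write $\ell(\lambda,c,w) = b\lambda + b'c + \ell_0(w)$ and $d_c = d + \delta c^2 + b'c$. For $z = (\lambda,c,w_X)$, the equation $\phi(z) + \ell(z) = d$ reads
$\lambda^2 + (b+c)\lambda = \psi(w_X) + \ell_0(w_X) + d_c$. So we must find $c$ and $X = \{\alpha_c\} \cup X_1 \cup X_2$ with
\begin{equation}\label{goal}
\psi(w_X) + \ell_0(w_X) + d_c \in \Lambda_{b+c}.
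\end{equation}

Suppose $b \notin K$, and let $c$ serve $b$. For $X_1 = \{\alpha\}$ and $X_2 = \{\beta\}$, the only terms on the left of (\ref{goal}) that depend on both $\alpha$ and $\beta$ are
$u_{\alpha}v_{\beta}$ and $u_{\beta}v_{\alpha}$. The remaining terms have the form $f_1(\alpha) + f_2(\beta)$. Hence (\ref{goal}) has a solution.

Suppose $b \in K$. We take $c = b$ and count solutions modulo two, as in the Chevalley--Warning theorem. Since $\Omega_0 = \langle g_1^2,g_2^2\rangle$, condition (\ref{goal}) says that $F_1 = F_2 = 1$, where
\[ F_j(X_1,X_2) = 1 + \Tr\bigl(g_j^2(\psi(w_X) + \ell_0(w_X) + d_c)\bigr).\]
By (\ref{binom}), there are constants $\epsilon_j,\epsilon_{j,\alpha} \in \F_2$ such that
\[ F_j(X_1,X_2) = \binom{|X_j|+1}{2} + \sum_{\alpha \in X_1 \cup X_2}\epsilon_{j,\alpha} + \epsilon_j = p_{j1}(X_1) + p_{j2}(X_2),\]
where $p_{ji}$ collects the terms involving $X_i$, and $\epsilon_j$ is included in $p_{j1}$. The family $\mX_{c,i}$ has even size $N+2$, and each element of $J_{c,i}$ is in exactly two of its members.
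Moreover, the sum of $\binom{|X_i|+1}{2}$ over $X_i \in \mX_{c,i}$ is $N + \binom{N+1}{2}$, which is odd. So the sum $s_{ji} \in \F_2$ of $p_{ji}$ over $\mX_{c,i}$ is $1$ if $i = j$ and $0$ otherwise.
Now expand $F_1F_2$ and sum over all pairs $(X_1,X_2)$. The products $p_{11}p_{21}$ and $p_{12}p_{22}$ each depend on only one of $X_1,X_2$, so they contribute zero. Thus
\[ \sum_{X_1,X_2}F_1F_2 = s_{11}s_{22} + s_{12}s_{21} = 1.\]
The number of solutions of (\ref{goal}) is odd, and in particular there is one. \qed

\subsection{Proof of Properties I and II}\label{prop12}

Let $R$ be a subspace of dimension at most $8$. Call $\beta \in J$ {\em redundant for $R$} if $\rho v_{\beta} \in \sum_{\alpha < \beta}Rv_{\alpha}$ for some non-zero $\rho \in R$.
Whatever the earlier $v_{\alpha}$ are, at most $|R|^n$ values of $v_{\beta}$ make $\beta$ redundant. So this has conditional probability at most $2^{8n}/q = q^{-1+o(1)}$, because $n = O(\sqrt{\log q})$.
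Each index that is not redundant raises the dimension of $\sum Rv_{\alpha}$ by $\dim R$. Hence the kernel of $L_R$ has dimension at most $\dim R$ times the number of redundant indices.

The probability that some index is redundant for $\Theta$ is at most $nq^{-1+o(1)} = o(1)$, which gives Property I. By (\ref{dim}), each space $\Theta + \Omega_b$ has dimension at most $8$.
The probability that two indices are redundant for one of these $q$ spaces is at most $q \cdot n^2q^{-2+o(1)} = o(1)$, which gives Property II. \qed

\subsection{Proof of Property III}\label{prop3}

\begin{center}
\parbox{5.5in}{{\bf Claim.} {\it Let $b \in \F_q$ and $c \in K$, where $b+c$ is not exceptional, and let $r = \dim\Omega_{b+c}$. Then $c$ fails to serve $b$ with probability at most $2^{22N}(1 - 2^{-r})^{N^2}$.}}
\end{center}

{\it Proof of claim.} Let $\mu_1,\dots,\mu_r$ be a basis of $\Omega_{b+c}$. The map $\tau(a) = (\Tr(\mu_ia))_{i \leq r}$ from $\F_q$ to $\F_2^r$ has kernel $\Lambda_{b+c}$. Put $\xi_{\alpha\beta} = \tau(u_{\alpha}v_{\beta})$.

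Since $b+c$ is not exceptional, the $\mu_i$ and the five basis elements of $\Theta$ together form a basis of $\Theta + \Omega_{b+c}$. Let $u$ be uniform in $\F_q$, and consider the $(5+r)n$ traces $\Tr(\rho uv_{\beta})$ with
$\rho$ in this basis and $\beta \in J$. By Property II they are uniform on a subspace of codimension at most $8$, so they take any given values with probability at most $2^{8-(5+r)n}$.
The element $u_{\alpha}$ is distributed as $u$ conditioned on (\ref{tr1}) and (\ref{tr2}), an event of probability $2^{-5n}$ that fixes the traces belonging to $\Theta$.
Therefore the row $(\xi_{\alpha\beta})_{\beta \in J}$ takes any given value with probability at most $2^8 \cdot 2^{-rn}$.

Different rows are independent, and whether $c$ serves $b$ depends only on the $2N$ rows with $\alpha \in J_{c,1} \cup J_{c,2}$. So the probability of failure is at most $2^{16N}$ times what it would be if all the
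$\xi_{\alpha\beta}$ were independent and uniform in $\F_2^r$. In that model, the $N^2$ sums $\xi_{\alpha\beta} + \xi_{\beta\alpha}$ with $(\alpha,\beta) \in J_{c,1} \times J_{c,2}$ are independent and uniform.
For given functions $\tau \circ f_1$ and $\tau \circ f_2$, the probability that
\[ \xi_{\alpha\beta} + \xi_{\beta\alpha} \neq \tau(f_1(\alpha)) + \tau(f_2(\beta)) \quad \mbox{ for all } (\alpha,\beta) \in J_{c,1} \times J_{c,2} \]
is then $(1 - 2^{-r})^{N^2}$. There are $2^{2rN} \leq 2^{6N}$ pairs of such functions, and the claim follows. $\diamond$

\medskip

Let $b \notin K$, and suppose first that none of the four elements $b+c$ with $c \in K$ is exceptional. By Lemma~\ref{choice}(b), exactly one of them lies in $\Lambda$. So by (\ref{dim}), we have $r = 3$ for one $c$ and $r = 2$ for the other three.
The four failure events depend on disjoint sets of the variables $u_{\alpha}$. Hence no $c$ serves $b$ with probability at most
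\[ 2^{88N}\Bigl(\frac78\Bigr)^{N^2}\Bigl(\frac34\Bigr)^{3N^2} = 2^{88N}\Bigl(\frac{189}{512}\Bigr)^{N^2} = 2^{88N}e^{-N^2/\kappa}.\]
At most $4 \cdot 124$ other elements $b \notin K$ remain. For each of them, Lemma~\ref{choice}(c) provides one $c$ to which the claim applies. Altogether, Property III fails with probability at most
\[ q \cdot 2^{88N}e^{-N^2/\kappa} + 496 \cdot 2^{22N}\Bigl(\frac78\Bigr)^{N^2}.\]
The second term tends to zero. For the first, $88\kappa\log 2 < 62$ and $N - 62 \geq \sqrt{\kappa\log q}$, so
\[ \frac{N^2}{\kappa} - 88N\log 2 \geq \frac{N(N-62)}{\kappa} \geq \log q + \frac{62(N-62)}{\kappa}.\]
The first term therefore tends to zero as well. This proves Property III, and with it Proposition~\ref{spheres} and Theorem~\ref{main2}. \qed

\section{Concluding remarks}

$\bullet$ The proof of Theorem~\ref{main2} rests on the additivity of $\lambda \mapsto \lambda^2 + b\lambda$. Because of it, only the coefficient $b$ of the linear map $\ell$ contributes a power of $q$ to the union bound,
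whatever the dimension of the ambient space. We have no substitute for this in odd characteristic.

\medskip

{\bf Problem 1.} {\em Is $\gamma(Q^-(5,q)) \leq (1+o(1))q\log q$ for all prime powers $q$?}

\medskip

$\bullet$ The proof of Theorem~\ref{main1} uses $3$-regularity to ensure that $s-1$ points share each circle. For quadrangles of order $(s,s^2)$ with no $3$-regular point, the bound $(3+o(1))s\log s$ of~\cite{SV2} is still the best we know.

\medskip

{\bf Problem 2.} {\em Is there a constant $c < 3$ such that $\gamma(Q) \leq cs\log s$ for every generalized quadrangle $Q$ of order $(s,s^2)$ with $s$ large?}

\medskip

$\bullet$ The lower bounds for $\gamma(Q^-(5,q))$ remain linear in $q$. Theorem~\ref{main2} shows that a lower bound of the form $cq\log q$, valid for all large $q$, would need $c \leq \kappa$.

\end{document}
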